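\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Lo}{\mathcal{L}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Xs}{\mathcal{X}}
\newcommand{\kap}{\varkappa}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}
\title{Jost solutions of the Nonstationary Schr\"odinger equation with a large two-dimensional perturbation of a bounded one-dimensional potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Green's function and the Jost solutions of the Nonstationary Schr\"odinger operator are constructed for a decaying perturbation, of any size, of an arbitrary bounded one-dimensional potential. They are meromorphic in the spectral parameter and obey a bilinear representation to which the poles do not contribute. On a rapidly decaying background with bound states, arbitrarily small perturbations can produce poles. Their number and positions are found for a generic weak perturbation.
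\end{abstract}

\section{Introduction}

Every solution of the Korteweg--de~Vries equation is also an $x_2$-independent solution of the Kadomtsev--Petviashvili~I (KPI) equation
\begin{equation}
(u_t-6uu_{x_1}+u_{x_1x_1x_1})_{x_1}=3u_{x_2x_2}.
\end{equation}
This leads to initial data of the form
\begin{equation}
u(x)=u_1(x_1)+u_2(x),\qquad x=(x_1,x_2),\label{pot}
\end{equation}
where $u_2$ decays on the plane and $u_1$ is, for example, a soliton, a step or a periodic wave. To treat such data by inverse scattering \cite{Dr,ZS} one needs the Jost solutions of the operator
\begin{equation}
\Lo=i\partial_{x_2}+\partial_{x_1}^2-u(x).
\end{equation}

For $u_1=0$ the theory goes back to \cite{Ma,FA}, and rigorous treatments are given in \cite{Zh,DLP}. The poles of the Jost solutions correspond to lumps \cite{FA,VA}, and they appear only when the potential exceeds a threshold \cite{PS}. For a one-soliton background an additional cut on the imaginary axis of the spectral parameter $k$ was found in \cite{FP} and studied in \cite{BPPP03}.

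The closest earlier work is that of Boiti, Pempinelli, Pogrebkov and Prinari \cite{S}. For smooth, rapidly decaying $u_1$ and $u_2$ they obtained a bilinear representation of the resolvent in terms of Jost solutions. They take $u_2$ small and assume that the integral equations are then uniquely solvable, so that the Jost solutions are analytic off the cuts. That work was continued in \cite{TMF,Tr}, and for $N$-soliton backgrounds in \cite{BPP}. We know of no published construction of the Jost solutions for \eqref{pot} with a general nondecaying $u_1$. The lack of a scattering theory for nondecaying data was recently stressed in \cite{BDHO}.

Here we remove the smallness of $u_2$ and the decay and smoothness of $u_1$, and we make no solvability assumption. There are three results.
\begin{enumerate}
\item For any bounded real $u_1$ and any real $u_2$ with $|u_2|\le C(1+|x|)^{-\gamma}$, $\gamma>3/2$, the Jost solutions exist for large $\im k$. They are meromorphic in the whole cut plane if $u_1$ has limits at $\pm\infty$, which may be different and may be approached at any rate. The same holds for every bounded $u_1$ if $u_2$ decays in $x_1$ faster than exponentially (Theorem~\ref{T1}).
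\item In all these cases the Green's function is a single contour integral of the product of Jost solutions, with no terms from the poles. In particular, the representation of \cite{S} holds unchanged for large $u_2$, for almost every $\im k$ (Theorem~\ref{T2}).
\item The analyticity assumed in \cite{S} does not follow from smallness. If a rapidly decaying $u_1$ has $N\geq1$ bound states, an arbitrarily small $u_2$ can produce any number of poles from $0$ to $N$ in the upper half-plane. For a generic weak perturbation we give a necessary and sufficient condition for each bound state to produce one (Theorem~\ref{T3}).
\end{enumerate}

\section{Basic objects and assumptions}

The extended resolvent of \cite{S} is a family of Green's functions $\widehat M(x,x';q)$ of $\Lo$, $q\in\R^2$, such that $e^{-q(x-x')}\widehat M$ is tempered. If $q_1\ne0$, then $q=(\im k,\im k^2)$ for exactly one $k$, and the corresponding Green's function is denoted by $\G$. The half-plane $\im k<0$ is reached by the conjugation $\overline{\G(x,x',k)}=\G(x',x,\bar k)$. We therefore take $\im k>0$ and use $\lambda=k^2$ as the spectral parameter. The function
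\[
b(\lambda)=\im k=\bigl((|\lambda|-\re\lambda)/2\bigr)^{1/2}
\]
decreases as $\lambda$ moves to the right, strictly as long as it is positive.

We write $X=x_1-x_1'$, $Y=x_2-x_2'$, $\br{x}=(1+|x|^2)^{1/2}$ and $\br{F,F'}=\int\bar FF'$. The Heaviside function is $\theta$, and $F\otimes F'$ has kernel $F(x)F'(x')$. For $p=1,\infty$ we put
\[
\Xs_p=L^p\bigl(\R_{x_1};L^2(\R_{x_2})\bigr).
\]

Both $u_1$ and $u_2$ are real and measurable. We assume
\begin{equation}
|u_1|\le\omega^2,\qquad |u_2(x)|\le\rho(x_1)^2h(x_2).\label{hyp}
\end{equation}
Here $\omega>0$, the function $\rho\in L^2$ is positive, continuous and bounded, and $h\in L^2$ satisfies $0\le h\le1$ and tends to zero at infinity. No bound is placed on $\omega$ or $\rho$. Condition \eqref{hyp} holds if $|u_2|\le C\br{x}^{-\gamma}$ with $\gamma>3/2$, so it admits lumps.

Let $H=-\partial_{x_1}^2+u_1$ and $\Lo_1=i\partial_{x_2}-H$. Let $E_0$ be the bottom of the spectrum of $H$, and put $\Lambda=\C\setminus[E_0,\infty)$. We treat three cases together, each with its connected domain $\Omega\subset\Lambda$:
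\begin{itemize}
\item[(I)] no further assumption, and $\Omega=\{b(\lambda)>8\omega\}$;
\item[(II)] $u_1(x_1)\to c_\pm$ as $x_1\to\pm\infty$, and $\Omega=\Lambda$;
\item[(III)] $e^{c|x_1|}\rho\in L^2$ for every $c$, and $\Omega=\Lambda$.
\end{itemize}
A function is called rapidly decaying if its product with any polynomial is bounded.

\section{One-dimensional background}

\subsection{Weyl solutions}

For $\mu\in\Lambda$ let $w_\pm(z,\mu)$ solve $Hw=\mu w$ and be square integrable at $\pm\infty$. These solutions have no zeros, because the Dirichlet operators on half-lines are self-adjoint and bounded below by $E_0$. We normalize them by $w_\pm(0,\mu)=1$ and put
\[
m_\pm=\frac{w_\pm'}{w_\pm},\qquad W=w_-'w_+-w_-w_+',\qquad d=\frac{w_-w_+}{W}=\frac1{m_--m_+}.
\]
By Weyl theory \cite{Te}, for each $z$ the functions $m_+$, $-m_-$ and $d$ are Herglotz functions of $\mu$, analytic in $\Lambda$ and real on $(-\infty,E_0)$.

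Let $\mu=k^2$ and $b=\im k\ge2\omega$. With $m_-=-ik+n$, the Riccati equation reads $n'=2ikn+u_1-n^2$. Its integral form
\begin{equation}
n(z)=\int_{-\infty}^z e^{2ik(z-z')}\bigl(u_1-n^2\bigr)(z')\,dz'\label{ric}
\end{equation}
is a contraction on the ball $\|n\|_\infty\le\omega^2/b$. The fixed point is analytic in $k$ and has $\re(-ik+n)\geq 3b/4$, so it does give $m_-$. In the same way $|m_+-ik|\le\omega^2/b$. Hence
\begin{equation}
|d(z,\mu)|\le|\mu|^{-1/2}\qquad\text{if } b(\mu)\ge2\omega.\label{dbound}
\end{equation}
By the Herglotz representation, a bound at one nonreal point gives a bound on every compact $K\subset\Lambda$. Thus $m_\pm$ and $d$ are bounded on $\R\times K$.

The Riccati equation also gives
\begin{equation}
\frac{w_-(x_1)}{w_-(x_1')}=\exp\Bigl(\int_{x_1'}^{x_1}\widetilde m\,dz+\frac{n(x_1)-n(x_1')}{2ik}\Bigr),\qquad
\widetilde m=-ik+\frac{n^2-u_1}{2ik}.\label{ratio}
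\end{equation}
The second term in the exponent has modulus at most $1$, and $|\widetilde m+ik|\le\omega^2/|k|$. If $b\ge4\omega$, Cauchy's estimate on a disc of radius $b/2$ gives $|\partial_k(\widetilde m+ik)|\le4\omega^2/(b|k|)$. Since $\re\partial_\mu(-ik)=-b/(2|k|^2)$, we obtain
\begin{equation}
\re\widetilde m\ge\frac{15b}{16},\qquad \re\partial_\mu\widetilde m\le-\frac{3b}{8|\mu|}\qquad\text{if } b\ge4\omega.\label{mono}
\end{equation}

In case (II) we have $E_0\le c_\pm$. Every iterate of \eqref{ric} has limits at $\pm\infty$, and hence so does $n$. For $b\geq2\omega$ this gives
\begin{equation}
m_-(z,\mu)\to\sqrt{c_\pm-\mu},\qquad z\to\pm\infty,\label{lim}
\end{equation}
where the root has positive real part. By Vitali's theorem \eqref{lim} holds locally uniformly in all of $\Lambda$, together with the $\mu$-derivatives.

We also need a bound that is valid on the spectrum. Let $Hw=\mu w$, with any $\mu\in\C$, on an interval where $|u_1-c|\le\delta^2$. Put $\nu=\mu-c$ and $E^2=|w'|^2+(|\nu|+\delta^2)|w|^2$. Then
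\[
(E^2)'=2\re\bigl[\bar w'w\,(u_1-c+\delta^2+|\nu|-\nu)\bigr].
\]
Since $\bigl||\nu|-\nu\bigr|=2|\nu|^{1/2}b(\nu)$ and $2|w'w|\le E^2(|\nu|+\delta^2)^{-1/2}$, it follows that
\begin{equation}
|E'|\le\bigl(b(\mu-c)+\delta\bigr)E.\label{energy}
\end{equation}

\subsection{Green's function}

The Jost solution of $\Lo_1$ and its dual are
\[
\varphi(x,\lambda)=e^{-i\lambda x_2}w_-(x_1,\lambda),\qquad \psi(x,\lambda)=e^{i\lambda x_2}\,\frac{w_+(x_1,\lambda)}{W(\lambda)}.
\]
Let $x_<$ and $x_>$ be the smaller and the larger of $x_1,x_1'$. We introduce the kernels
\begin{gather*}
r(x_1,x_1',\mu)=\frac{w_-(x_1)w_+(x_1')}{W}=d(x_1')\frac{w_-(x_1)}{w_-(x_1')},\\
R=r(x_<,x_>,\mu),\qquad s=r(x_1,x_1',\mu)-r(x_1',x_1,\mu),
\end{gather*}
so that $r=R+\theta(X)s$. Here $R$ is the kernel of $(H-\mu)^{-1}$. The kernel $s$ is the solution with $s=0$ and $\partial_{x_1}s=1$ at $X=0$, so it is entire in $\mu$. By \eqref{energy} with $c=0$ and $\delta=\omega$,
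\begin{equation}
|s|\le\min\bigl(|X|,|\mu|^{-1/2}\bigr)e^{(b(\mu)+\omega)|X|}.\label{sbound}
\end{equation}

As is usual for Green's functions of Faddeev type (cf.\ \cite{Is} for stratified media), we separate variables and choose a one-dimensional Green's function for each frequency. For $\lambda\in\Lambda$ our choice is
\begin{equation}
\G_1(x,x',\lambda)=\frac1{2\pi}\int_\R d\eta\,e^{-i(\lambda+\eta)Y}\bigl[\theta(\eta)\theta(X)s-\theta(-\eta)R\bigr](x_1,x_1',\lambda+\eta).\label{G1}
\end{equation}
On test functions from $C_0^\infty$ the integrand decays rapidly in $\eta$. Both $\theta(X)s$ and $-R$ are Green's functions of $\mu-H$ in each variable, so $\Lo_1\G_1=\G_1\Lo_1=I$. The integrand is analytic in $\lambda+\eta$ on each half-line. Hence only the endpoint $\eta=0$ contributes to the derivative, and
\begin{equation}
\partial_\lambda\G_1=-\frac1{2\pi}\,\varphi\otimes\psi.\label{dG1}
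\end{equation}
For rapidly decaying $u_1$, \eqref{G1} is the Green's function of \cite{S}, as formula \eqref{horiz} below shows when $u_2=0$.

\subsection{Properties of the Green's function}\label{prop}

We replace the weight $e^{qx}$ by $\varphi$ and put $g_1=\varphi^{-1}\G_1\varphi$. For fixed $x_1,x_1'$ this is a Fourier multiplier in $x_2$ with symbol
\[
\sigma=\frac{w_-(x_1',\lambda)}{w_-(x_1,\lambda)}\bigl[\theta(\eta)\theta(X)s-\theta(-\eta)R\bigr](x_1,x_1',\mu),\qquad\mu=\lambda+\eta.
\]
The symbol is analytic in $\lambda$. By \eqref{dbound}--\eqref{mono} and \eqref{sbound}, it tends to zero as $|\eta|\to\infty$ for fixed $x_1,x_1'$. We now prove that, for an absolute constant $C_0$ and every compact $K\subset\Lambda$,
\begin{align}
|\sigma|&\le C_0/b(\lambda) &&\text{if } b(\lambda)\ge8\omega,\label{eI}\\
|\sigma|&\le C_K &&\text{if }\lambda\in K,\text{ in case (II)},\label{eII}\\
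|\sigma|&\le C_Ke^{C_K|X|} &&\text{if }\lambda\in K,\text{ for every bounded }u_1.\label{eIII}
\end{align}
We also prove that, in the situations \eqref{eI} and \eqref{eII}, $\sigma$ decays exponentially in $|X|$ for each fixed $\eta\ne0$.

Put $D(\mu)=\sup_z|d(z,\mu)|$ and $P(\mu)=|w_-(x_>,\mu)/w_-(x_<,\mu)|$. Then
\begin{equation}
|\sigma|\le D(\mu)\,\frac{P(\lambda)+P(\lambda)^{-1}}{P(\mu)}\quad(\eta<0),\qquad
|\sigma|\le\frac{|s(\mu)|}{P(\lambda)}\quad(\eta>0),\label{sig}
\end{equation}
and $|s(\mu)|\le D(\mu)(P(\mu)+P(\mu)^{-1})$ for $\mu\in\Lambda$. Suppose that $\lambda$ and $\mu$ lie on a horizontal interval in $\Lambda$ on which
\begin{equation}
P\ge C^{-1},\qquad P(\mu_2)\le Ce^{-\delta|X|}P(\mu_1)\quad\text{for }\mu_2-\mu_1>0,\label{M}
\end{equation}
where $\delta>0$ may depend on $\mu_1,\mu_2$. Then \eqref{sig} gives $|\sigma|\le C'D(\mu)e^{-\delta|X|}$, with $C'$ depending only on $C$.

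Let $b=b(\lambda)\ge8\omega$. By \eqref{ratio} and \eqref{mono}, property \eqref{M} holds with an absolute $C$ on the half-line where $b(\mu)\ge b/2$. There $D(\mu)\le2/b$. All remaining $\eta$ are positive, and for them \eqref{sbound} gives
\[
|\sigma|\le C|X|e^{(b/2+b/8-15b/16)|X|}=C|X|e^{-5b|X|/16}.
\]
This proves \eqref{eI}.

Next choose $T>0$ such that $b\ge8\omega$ on $K-T$. For $\eta\le-T$, both $D(\mu)$ and $1/P(\mu)$ are bounded. On the compact set $K+[-T,0]\subset\Lambda$, the functions $m_-$ and $d$ are bounded. For $\eta>0$ we use \eqref{sbound} and $b(\mu)\le b(\lambda)$. Together with \eqref{sig}, these facts give \eqref{eIII}.

In case (II) choose also $\eta_0>0$ with $K'=K+[-T,\eta_0]\subset\Lambda$. By \eqref{lim} there are $z_0,c>0$ such that $\re m_-\ge c$ and $\re\partial_\mu m_-\le-c$ for $|z|\ge z_0$ and $\mu\in K'$. The interval $|z|\le z_0$ changes $P$ by a bounded factor. Hence \eqref{M} holds on $\lambda+[-T,\eta_0]$, and then on $\lambda+(-\infty,\eta_0]$, with $C$ uniform in $\lambda\in K$.

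It remains to treat $\eta\ge\eta_0$. There is a $\delta>0$, depending only on $K$ and $\eta_0$, such that $b(\mu-c_\pm)\le b(\lambda-c_\pm)-3\delta$. Enlarge $z_0$ so that
\[
|u_1(z)-c_\pm|\le\delta^2,\qquad \re m_-(z,\lambda)\ge b(\lambda-c_\pm)-\delta\qquad\text{for }\pm z\ge z_0.
\]
Apply \eqref{energy} to $s$ on the two outer half-lines, and on $[-z_0,z_0]$ with $(c,\delta)$ replaced by $(0,\omega)$. The three norms $E$ are equivalent uniformly in $\mu$. We obtain $|s(\mu)|/P(\lambda)\le Ce^{-\delta|X|}$, which completes the proof of \eqref{eII}.

Thus in cases (I) and (II) the operator $g_1$ is bounded from $\Xs_1$ to $\Xs_\infty$. In case (III) it is bounded from $e^{-C_K|x_1|}\Xs_1$ to $e^{C_K|x_1|}\Xs_\infty$.

In the first two cases we also have, for $\lambda\in\Omega$,
\begin{equation}
\nu\in\Xs_\infty,\quad\Lo_1(\varphi\nu)=0\quad\Longrightarrow\quad\nu=0.\label{uniq}
\end{equation}
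Indeed, for almost every $\eta\neq0$ the Fourier transform $\hat\nu(\cdot,\eta)$ lies in $\br{x_1}L^2$, and $w=w_-\hat\nu$ solves $Hw=(\lambda+\eta)w$. Let $\vartheta_n$ be cutoffs with uniformly bounded derivatives, equal to $1$ on $[-n,n]$ and to $0$ outside $[-n-1,n+1]$. For $|x_1|<n$,
\[
\hat\nu(x_1,\eta)=\int\sigma\,\frac{\vartheta_n''w+2\vartheta_n'w'}{w_-}\,dx_1'.
\]
On unit intervals $\|w'\|_2\le C\|w\|_2$, and $w_-$ varies by a bounded factor. The right side is therefore $O(ne^{-\delta n})$, and \eqref{uniq} follows.

\subsection{Rapidly decaying background}\label{dec}

For rapidly decaying $u_1$ we need estimates up to the cut. We use the following facts from \cite{DT}. The operator $H$ has finitely many eigenvalues $\lambda_1<\dots<\lambda_N<0$, $\lambda_j=-\kap_j^2$. The real normalized eigenfunctions $e_j$ are asymptotic at each end to nonzero multiples of $e^{-\kap_j|z|}$. After a rescaling that leaves $\varphi\otimes\psi$ unchanged, $w_\pm=e^{\pm ikz}\chi_\pm(z,k)$ with $\chi_\pm\to1$ at $\pm\infty$, and
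\begin{equation}
r=\frac{it(k)}{2k}e^{-ikX}\chi_-(x_1,k)\chi_+(x_1',k),\qquad|\chi_\pm(z,k)|\le C\br{z}.\label{rt}
\end{equation}
The functions $\chi_\pm$ are analytic for $\im k>0$. The transmission coefficient $t$ has simple poles at $i\kap_j$ and is bounded outside any neighborhood of them. For $\lambda\in\Lambda$, the function $\chi_-$ tends to $1/t\ne0$ at $+\infty$, so $\chi_-$ and $1/\chi_-$ are bounded in $z$.

Put
\[
g^0=e^{ikX+i\lambda Y}\G_1,\qquad \ell(\lambda)=1+\sum_j\log^+|\lambda-\lambda_j|^{-1},
\]
and fix small disjoint discs about the points $\lambda_j$. Outside the discs, \eqref{rt} gives
\begin{equation}
e^{b(\mu)|X|}|R|+e^{-b(\mu)|X|}|s|\le C\br{x_1}\br{x_1'}|\mu|^{-1/2}.\label{Rs}
\end{equation}
The bound for $s$ extends inside the discs, by the maximum principle applied to $e^{i\sqrt\mu|X|}s$. Since $b(\lambda+\eta)$ decreases with $\eta$, the symbol of $g^0$ is bounded by the right side of \eqref{Rs}, except when $\eta<0$ and $\mu$ lies in a disc. Apart from the weights, the part with $|\mu|\ge1$ is a bounded multiplier. The part with $|\mu|<1$ is integrable in $\eta$, uniformly in $\lambda$, and so has a bounded kernel.

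The disc about $\lambda_j$ contributes a kernel
\[
\int_I\frac{a(\eta)\,d\eta}{\lambda_j-\lambda-\eta},
\]
where $I$ is an interval. By \eqref{rt}, $|a|\le C\br{x_1}\br{x_1'}$, and $|a'|$ obeys the same bound with an extra factor $1+|X|+|Y|$. Subtract from $a$ its value at the point of $\bar I$ nearest to $\lambda_j-\lambda$. The difference gives an integrand bounded by $\sup|a'|$. The constant term is multiplied by $\int_Id\eta/(\lambda_j-\lambda-\eta)$, which is $O(\ell(\lambda))$, because each end of $\lambda+I$ either lies on the boundary of the disc or equals $\lambda$. Hence this kernel is $O(\ell(\lambda)\br{x}^2\br{x'}^2)$.

Adding the three parts, we find in the operator norm of $L^2(\R^2)$
\begin{equation}
\|\br{x}^{-4}g^0\br{x}^{-4}\|\le
\begin{cases}C\ell(\lambda),&\lambda\in\Lambda,\\ C|\im\lambda|^{-1/2},&|\im\lambda|\ge1.\end{cases}\label{unif}
\end{equation}

Let $Q^0=\br{x}^{-5}g^0\br{x}^{-5}$. By \eqref{dG1},
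\[
\partial_\lambda g^0=i\Bigl(\frac X{2k}+Y\Bigr)g^0-\frac1{2\pi}e^{ikX}r.
\]
So $Q^0$ extends continuously in norm to both edges of the cut $(\lambda_1,0)$, away from the points $\lambda_j$. Since $r-R$ is entire, the principal part of $r$ at $\lambda_j$ is $e_j\otimes e_j/(\lambda_j-\lambda)$. Consequently, near $\lambda_j$,
\begin{equation}
Q^0=\frac{\zeta}{2\pi}\,\alpha_j^-\otimes\alpha_j^++B_j(\lambda),\qquad\zeta=\log(\lambda_j-\lambda),\qquad\alpha_j^\pm=\br{x}^{-5}e^{\pm\kap_jx_1}e_j,\label{log}
\end{equation}
where $|\im\zeta|<\pi$ and $\|\partial_\lambda B_j\|\le C\ell(\lambda)$. This is the logarithmic singularity found in \cite{S}, now with a norm estimate. As $\lambda\to\lambda_j$ in the half-plane $\pm\im\lambda>0$, the operator $B_j$ has a limit $B_j^\pm$, and
\begin{equation}
\|B_j(\lambda)-B_j^\pm\|\le C|\lambda-\lambda_j|\,\ell(\lambda).\label{B}
\end{equation}
At the tip of the cut $B_1^+=B_1^-$.

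Finally we compute the boundary values. Put $f_j=e^{-i\lambda_jx_2}e_j(x_1)$ and $\hat F(x_1,\mu)=\int e^{i\mu x_2}F\,dx_2$. For real $\mu$ the kernel $s$ is real and antisymmetric. For $\mu<0$, the boundary value $R(\mu\pm i0)$ is a real symmetric distribution plus $\pm i\pi\sum_l\delta(\mu-\lambda_l)e_l\otimes e_l$. Hence, for negative $\lambda\neq\lambda_1,\dots,\lambda_N$ and $F\in C_0^\infty$, \eqref{G1} gives
\begin{gather}
\G_1(\lambda+i0)-\G_1(\lambda-i0)=-i\sum_{\lambda_l<\lambda}f_l\otimes\bar f_l,\label{jump1}\\
2\im\br{F,\G_1(\lambda\pm i0)F}=\frac1{2\pi i}\int_\lambda^\infty\br{\hat F(\mu),s(\mu)\hat F(\mu)}\,d\mu\mp\sum_{\lambda_l<\lambda}|\br{f_l,F}|^2.\label{imag}
\end{gather}
Let $\G_{1,j}^\pm$ be the limit of $\G_1-\frac\zeta{2\pi}f_j\otimes\bar f_j$ that corresponds to $B_j^\pm$. Let $\lambda\uparrow\lambda_j$, so that $\zeta$ is real. We see that \eqref{imag} holds for $\G_{1,j}^\pm$ with $\lambda=\lambda_j$. By \eqref{log} and \eqref{Rs}, both sides of that identity are continuous in the norm $\|\br{x}^5e^{\kap_j|x_1|}F\|_2$. It therefore holds whenever this norm is finite.

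\section{Two-dimensional perturbation of arbitrary size}

\subsection{The Green's function}

We look for $\G$ as the solution of
\begin{equation}
\G=\G_1+\G_1u_2\G,\qquad\G=\G_1+\G u_2\G_1.\label{inteq}
\end{equation}
Put $V=u_2/\rho^2$ and $Q(\lambda)=\rho g_1\rho$. In $L^2(\R^2)$ we have
\[
\|Q\|^2\le\iint\rho(x_1)^2\rho(x_1')^2\sup_\eta|\sigma|^2\,dx_1\,dx_1'.
\]
By \eqref{eI}--\eqref{eIII}, $Q$ is a bounded operator, analytic in $\Omega$. Moreover $\|QV\|\le C_0\|\rho\|_2^2/b(\lambda)$ when $b(\lambda)>8\omega$.

If $\sigma$ is cut off to $|\eta|\le n$ and $V$ to $|x_2|\le n$, then $QV$ becomes a Hilbert--Schmidt operator. These operators converge to $QV$ in norm, by dominated convergence and because $h\to0$. So $QV$ is compact.

The analytic Fredholm theorem \cite{RS} states that if $T(\lambda)$ is compact and analytic on a connected domain, and $1-T$ is invertible at one point, then $(1-T)^{-1}$ is meromorphic. Hence the set
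\[
Z=\{\lambda\in\Omega:\ 1-Q(\lambda)V\text{ is not invertible}\}
\]
is discrete in $\Omega$. Off this set, \eqref{inteq} is solved by
\begin{equation}
\G=\varphi g\varphi^{-1},\qquad g=g_1+g_1\rho V(1-QV)^{-1}\rho g_1.\label{G}
\end{equation}
It follows that $\Lo\G=\G\Lo=I$. The operator $g$ acts between the same spaces as $g_1$. For large $b(\lambda)$ its norm from $\Xs_1$ to $\Xs_\infty$ is at most $2C_0/b(\lambda)$. Since $(1-QV)^{-1}=1+\rho g\rho V$, every point of $Z$ is a pole of $\G$.

\subsection{The Jost solutions}

As in \cite{S}, we define the Jost solution and its dual by
\begin{equation}
\Phi=\varphi+\G u_2\varphi,\qquad\Psi=\psi+\psi u_2\G.
\end{equation}
These expressions are well defined: $\varphi\psi=d$ is bounded, and $u_2\in\Xs_1$, with any exponential weight in case (III). They are meromorphic in $\Omega$ and solve $\Lo\Phi=0$ and the dual equation.

In cases (I) and (II) they do not depend on our choice of $\G_1$. Suppose that $\nu\in\Xs_\infty$ and $\Lo(\varphi\nu)=0$. Then $\nu=g_1u_2\nu$ by \eqref{uniq}, so $\rho\nu\in\ker(1-QV)$. Conversely, a nonzero element $a$ of this kernel gives the nonzero solution $\nu=g_1\rho Va\in\Xs_\infty$.

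To study the dependence on $\lambda$ we introduce
\[
\tau(\lambda)=\frac1{2\pi}\int\psi u_2(\Phi-\varphi)\,dx=\frac1{2\pi}\int(\Psi-\psi)u_2\varphi\,dx.
\]
First replace $u_2$ by its restriction $u_{2,n}$ to $|x|\le n$, and mark the corresponding objects by the index $n$. All integrations are then over a bounded set, so \eqref{inteq} and \eqref{dG1} give
\[
\partial_\lambda\G_n=(1+\G_nu_{2,n})\,\partial_\lambda\G_1\,(1+u_{2,n}\G_n)=-\frac1{2\pi}\Phi_n\otimes\Psi_n.
\]
Since $QV$ is compact, $QV_n\to QV$ in norm, and by Vitali's theorem the convergence is locally uniform. Therefore $\G_n$, $\Phi_n$, $\Psi_n$ and $\tau_n$ converge locally uniformly in $\Omega\setminus Z$, and
\begin{equation}
\partial_\lambda\G=-\frac1{2\pi}\,\Phi\otimes\Psi.\label{dG}
\end{equation}
This extends the derivative formula of \cite{S} to the present setting.

On $L^2(|x|\le n)$ the operator $T_n=\G_1u_{2,n}$ is compact, and its $\lambda$-derivative has rank at most one. For a fixed $\lambda_0\notin Z_n$, the determinant
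\[
\Delta_n(\lambda)=\det\bigl[(1-T_n(\lambda))(1-T_n(\lambda_0))^{-1}\bigr]
\]
is therefore defined and analytic. It vanishes exactly on $Z_n$, and $\Delta_n'/\Delta_n=\frac1{2\pi}\int\psi u_{2,n}\Phi_n\,dx$. This differs from $\tau_n$ by an analytic function.

Take a closed disc in $\Omega$ whose center $\lambda_*$ is its only point of $Z$. Multiply $\Delta_n$ by a nonvanishing analytic factor so that $\tau_n=\Delta_n'/\Delta_n$ on the disc and $\Delta_n=1$ at a fixed boundary point. The functions $\Delta_n$ then converge uniformly on the boundary, and hence in the disc. Their limit $\Delta$ satisfies $\tau=\Delta'/\Delta$ and can vanish only at $\lambda_*$.

If $\Delta(\lambda_*)\ne0$, then $\Delta_n$ has no zeros in the disc for large $n$. The operators $(1-QV_n)^{-1}$ then converge at $\lambda_*$ by the maximum principle, which contradicts $\lambda_*\in Z$. So $\Delta(\lambda_*)=0$. Hence $\tau$ has a pole at $\lambda_*$, and so do $\Phi$ and $\Psi$. We have proved the following.

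\begin{theorem}\label{T1}
Assume \eqref{hyp}. In each of the cases (I)--(III), the functions $\G$, $\Phi$ and $\Psi$ are meromorphic in $\Omega$ and have the same set of poles $Z$. There are no poles with $b(\lambda)>\max(8\omega,C_0\|\rho\|_2^2)$. At each point of $Z$ the function $\tau$ has a simple pole with a positive integer residue.

In cases (I) and (II), $\lambda\in Z$ if and only if $\Lo$ annihilates a nonzero element of $\varphi\Xs_\infty$. For $\lambda\in\Omega\setminus Z$, the function $\Phi$ is the only solution of $\Lo\Phi=0$ with $\Phi/\varphi-1\in\Xs_\infty$.
\end{theorem}

For $u_1=0$ an integer index of this kind was found in \cite{VA}.

\subsection{Bilinear representation}

Let $F,F'\in C_0^\infty$ be such that $\pm Y\ge\delta>0$ for $x\in\operatorname{supp}F$ and $x'\in\operatorname{supp}F'$. If $\mp\im\mu>0$ and $b(\mu)$ is large, then
\[
|\br{F,\G(\mu)F'}|\le C\|\varphi F\|_{\Xs_1}\|F'/\varphi\|_{\Xs_1}\le C\exp\bigl(C|\mu|^{1/2}-\delta|\im\mu|\bigr).
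\]
Along a vertical ray $b(\mu)\to\infty$, and the right side tends to zero. Integrating \eqref{dG}, we obtain
\begin{equation}
\G(x,x',\lambda)=\frac1{2\pi}\int_\lambda^{-i\infty\sgn Y}\Phi(x,\mu)\Psi(x',\mu)\,d\mu\label{bil}
\end{equation}
in the sense of distributions on $Y\ne0$. The path is any path in $\Omega\setminus Z$ that ends with a vertical ray. After localization in $x$ and $x'$ the operator $\G$ is compact, so it has no part concentrated on $Y=0$. Thus \eqref{bil} determines it.

The integral does not depend on the path, because $\Phi\otimes\Psi$ is the derivative of a single-valued function. In particular all its residues vanish. If $\Phi$ and $\Psi$ have simple poles at some point, their Laurent coefficients therefore satisfy $\Phi_{-1}\otimes\Psi_0+\Phi_0\otimes\Psi_{-1}=0$, that is,
\begin{equation}
\Phi_0=\gamma_*\Phi_{-1},\qquad\Psi_0=-\gamma_*\Psi_{-1}\label{norming}
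\end{equation}
for a constant $\gamma_*$. For $u_1=0$ this is the relation that defines the norming constant of a lump in \cite{FA}.

Now let $u_1$ and $u_2$ be rapidly decaying, and put $V^0=\br{x}^{10}u_2$. The operator $Q^0V^0$ is compact for the same reason as $QV$. It gives the same $Z$ and the same $\G$, because $\chi_-^{\pm1}$ are bounded, $\Xs_\infty\subset\br{x}^5L^2$, and $u_2\br{x}^5L^2\subset\Xs_1$.

Consider a point on an edge of the cut $(\lambda_1,0)$, different from all $\lambda_j$. Approximate $Q^0V^0$ there by an operator of finite rank. Then invertibility of $1-Q^0V^0$ nearby is decided by a finite determinant. This determinant is analytic in a half-disc, continuous up to the edge, and not identically zero. Its zeros on the edge therefore have measure zero. Since $Z$ is countable, for almost every $b>0$ the operator $1-Q^0V^0$ is invertible on the whole line $\im k=b$, including the points $\pm0+ib$.

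Fix such a $b$, and let $\G^\pm$ be the values of $\G$ at $k=\pm0+ib$. For the indices with $\kap_l,\kap_m>b$ we introduce the auxiliary Jost solutions and the matrix of \cite{S}, in the normalization
\[
\Phi_l^+=f_l+\G^+u_2f_l,\qquad\Psi_l^\pm=\bar f_l+\bar f_lu_2\G^\pm,\qquad A_{lm}=\delta_{lm}-i\br{f_l,u_2\Phi_m^+}.
\]
By \eqref{inteq} and \eqref{jump1},
\[
\G^+-\G^-=(1+\G^+u_2)(\G_1^+-\G_1^-)(1+u_2\G^-)=-i\sum_l\Phi_l^+\otimes\Psi_l^-.
\]
It follows that $\Psi_l^+=\sum_mA_{lm}\Psi_m^-$. The functions $\Psi_l^+$ are linearly independent, since $\Psi_l^+(1-u_2\G_1^+)=\bar f_l$. Hence $A$ is invertible.

By \eqref{unif}, $\G\to0$ on $\pm Y>0$ as $\re k\to\mp\infty$ along the line. Integrating \eqref{dG} along the line and adding the jump, we get, for $\re k\neq0$,
\begin{align}
\G(x,x',k^2)={}&\frac1{2\pi}\int_{\im p=b}\bigl[\theta(\re p-\re k)-\theta(Y)\bigr]\Phi(x,p^2)\Psi(x',p^2)\,2p\,dp\nonumber\\
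&-i\bigl[\theta(Y)-\theta(-\re k)\bigr]\sum_{\kap_l,\kap_m>b}(A^{-1})_{lm}\Phi_l^+(x)\Psi_m^+(x').\label{horiz}
\end{align}
By \eqref{rt}, our $2p\,\Phi\Psi$ is $it(p)$ times the product of the Jost solutions of \cite{S}. So \eqref{horiz} is the bilinear representation of \cite[Sec.~4.3]{S}.

\begin{theorem}\label{T2}
In each of the cases (I)--(III), representation \eqref{bil} holds for all $\lambda\in\Omega\setminus Z$, whatever the number and the orders of the poles. If $u_1$ and $u_2$ are rapidly decaying, of any size, then \eqref{horiz} holds for almost every $b=\im k>0$.
\end{theorem}

\subsection{Poles near the points $i\kap_j$}

Let $u_1$ and $v$ be real and rapidly decaying, and let $u_2=\varepsilon v$ with small real $\varepsilon\ne0$. Put $F_j=vf_j$ and
\begin{gather}
a_j=\int v\,e_j^2\,dx,\qquad\Gamma_j=\sum_{l<j}|\br{f_l,F_j}|^2,\qquad c_j^\pm=\br{F_j,\G_{1,j}^\pm F_j},\nonumber\\
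J_j=\frac1{2\pi i}\int_{\lambda_j}^\infty d\mu\iint\overline{\hat F_j(x_1,\mu)}\,s(x_1,x_1',\mu)\hat F_j(x_1',\mu)\,dx_1\,dx_1'.\label{J}
\end{gather}
These numbers depend continuously on $v$ in the norm $\|\br{x}^5v\|_2$. The number $J_j$ is real, and by \eqref{imag}
\begin{equation}
2\im c_j^\pm=J_j\mp\Gamma_j.\label{imc}
\end{equation}
We call $v$ \emph{generic} if $a_j\ne0$ and $|J_j|\ne\Gamma_j+a_j^2$ for all $j$, and $|J_j|\ne\Gamma_j$ for $j\ge2$. Assume that $v$ is generic, and put $\widetilde v=\br{x}^{10}v$.

By \eqref{unif}, $\|\varepsilon Q^0\widetilde v\|\le C|\varepsilon|\ell(\lambda)$ on all of $\Lambda$. Hence, for a small fixed $c>0$ and all small $\varepsilon$, the set $Z$ lies in the discs $|\lambda-\lambda_j|<e^{-c/|\varepsilon|}$. We take $c<\pi/|a_j|$ for every $j$.

In the $j$th disc $1-\varepsilon B_j\widetilde v$ is invertible. We split off the rank-one term of \eqref{log}, as Simon \cite{Si} did for weakly coupled bound states. Then $\lambda\in Z$ if and only if
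\begin{equation}
\frac\zeta{2\pi}\,\gamma(\lambda)=1,\qquad\gamma(\lambda)=\varepsilon\int\alpha_j^+\,\widetilde v\,(1-\varepsilon B_j\widetilde v)^{-1}\alpha_j^-\,dx.\label{sec}
\end{equation}
By the Neumann series and \eqref{B}, $\gamma=\varepsilon a_j+\varepsilon^2c_j^\pm+O(\varepsilon^3)$ uniformly in the half-disc $\pm\im\lambda>0$. So \eqref{sec} takes the form
\begin{equation}
\zeta=\zeta_\pm+O(\varepsilon),\qquad\zeta_\pm=\frac{2\pi}{\varepsilon a_j}-\frac{2\pi c_j^\pm}{a_j^2},\label{zeta}
\end{equation}
where the remainder is analytic in $\zeta$ and uniformly small.

In the variable $\zeta$ the upper half-disc is the half-strip $\re\zeta<-c/|\varepsilon|$, $-\pi<\im\zeta<0$. For the lower half-disc the second condition is $0<\im\zeta<\pi$. If $\varepsilon a_j>0$, equation \eqref{zeta} has no solution in either half-strip. Let $\varepsilon a_j<0$. By \eqref{imc},
\[
\im\zeta_\pm=-\pi\,(J_j\mp\Gamma_j)/a_j^2,
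\]
which does not depend on $\varepsilon$. If $\zeta_\pm$ lies inside its half-strip, Rouch\'e's theorem gives exactly one root there, and this root is simple. If $\zeta_\pm$ lies outside the closed half-strip, there is no root.

The point $\zeta_+$ lies inside when $\Gamma_j<J_j<\Gamma_j+a_j^2$. The point $\zeta_-$ lies inside when $\Gamma_j<-J_j<\Gamma_j+a_j^2$. For $j=1$ the two half-strips join into $|\im\zeta|<\pi$, and $\zeta_+=\zeta_-$. A simple root of \eqref{sec} gives a simple pole of $(1-\varepsilon Q^0\widetilde v)^{-1}$. Together with Theorem~\ref{T1}, this proves the following.

\begin{theorem}\label{T3}
Let $v$ be generic and let $\varepsilon\ne0$ be sufficiently small. Then $Z$ contains exactly one point for each $j$ such that $\varepsilon a_j<0$ and
\begin{equation}
|J_1|<a_1^2\quad(j=1),\qquad\Gamma_j<|J_j|<\Gamma_j+a_j^2\quad(j\ge2),\label{crit}
\end{equation}
and it contains no other points. The $j$th point is a simple pole of $\G$, $\Phi$ and $\Psi$, located at
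\[
k^2=-\kap_j^2-\exp\Bigl(\frac{2\pi}{\varepsilon a_j}-\frac{2\pi c_j^\pm}{a_j^2}\Bigr)\bigl(1+O(\varepsilon)\bigr).
\]
Here $\pm$ is the sign of $J_j$ for $j\geq2$, while $c_1^+=c_1^-$.
\end{theorem}

For example, let $v$ be even in $x_2$, or a product of a function of $x_1$ and a function of $x_2$. Then $\hat F_j(\cdot,\mu)$ is a constant multiple of a real function, and $J_j=0$ because $s$ is antisymmetric. The argument above treats each disc separately. So for such $v$ the ground state produces a pole for all small $\varepsilon$ with $\varepsilon\int ve_1^2\,dx<0$. This already happens for the one-soliton background.

We now show that the bound states can be made to produce poles independently of one another. Take $v=v_0+v_1$, with the two terms chosen as follows.

Let $v_0=-e^{-x_1^2}\beta_0(x_2)$, where $\beta_0$ is a real Schwartz function and $\hat\beta_0(0)=1$. Let $\hat\beta_0$ be supported so close to $0$ that it vanishes at all differences $\lambda_l-\lambda_j$, $l\ne j$. Fix $\eta_0>\kap_1^2$ outside this support. Let $v_1$ be the real function with $\hat v_1(x_1,\eta)=p(x_1)\beta(\eta)$ for $\eta>0$. Here $p\in C_0^\infty$ is complex, and $\beta\in C_0^\infty$ is real, supported near $\eta_0$, with $\int\beta^2=1$.

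Then $\Gamma_j=0$, the numbers $a_j<0$ depend only on $v_0$, and $J_j(v)=J_j(v_1)$. Write $s(\lambda_j+\eta_0)=S_j\otimes C_j-C_j\otimes S_j$ with a real fundamental system $C_j,S_j$. As the support of $\beta$ shrinks, \eqref{J} gives
\[
J_j\to\frac1\pi\im\Bigl(\overline{\int p\,e_jS_j\,dx_1}\int p\,e_jC_j\,dx_1\Bigr).
\]
The $2N$ functions $e_jS_j$, $e_jC_j$ are linearly independent. Indeed, the $e_j$ decay at different exponential rates, while a nonzero solution at positive energy is bounded and does not tend to zero. So $p$ can be chosen to give the $N$ limits any prescribed real values.

Take the value $a_j^2/2$ for $j$ in a chosen subset of $\{1,\dots,N\}$, and $2a_j^2$ for the other $j$. For a narrow enough $\beta$ the function $v$ is generic. For small $\varepsilon>0$, exactly the chosen bound states then produce poles, and these poles lie inside the open quadrants of the $k$-plane.

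Thus each of the $2^N$ possibilities occurs for an open set of Schwartz functions $v$. The example also shows that the polynomial equations in $v$ that exclude genericity are nontrivial. Generic $v$ therefore form an open dense set.

\section{Conclusion}

The Weyl solutions provide a Green's function for any bounded one-dimensional background. Its estimates rest on the monotonicity of their growth rate along horizontal lines of the $\lambda$-plane. The Jost solutions and the bilinear representation then follow for perturbations of any size.

When a rapidly decaying background has a bound state, no smallness condition in any norm excludes poles, in contrast to the case $u_1=0$. A comparable birth of exponentially small eigenvalues is known for the Benjamin--Ono equation \cite{PS98}. An inverse problem for \eqref{pot} must therefore allow for poles, with conditions such as \eqref{norming}, even for small $u_2$.

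We have not treated the inverse problem, the relations between spectral data on the real $k$-axis, the time evolution, or nongeneric $v$ in Theorem~\ref{T3}. When $u_1$ has no limits at infinity and $u_2$ has only power decay, our results cover the region $|\im k|>8\omega$.

\end{document}
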